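\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\hgen}{h^0_{\mathrm{gen}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
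\newtheorem{fact}[theorem]{Fact}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Automorphisms force moduli]{Automorphisms force moduli on complex nilmanifolds\\ and on manifolds with odd first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no compact nilmanifold with a left-invariant complex structure is rigid. This follows from a lower bound for the number of moduli that makes no assumption on obstructions. If the first rational cohomology of a compact complex manifold $X$ is not pulled back from an abelian variety, for instance if $b_1(X)$ is odd, then the Kuranishi space of $X$ contains a smooth germ of dimension $\dim\Aut(X)$. The bound is sharp. It also holds for all complex solvmanifolds and for almost homogeneous manifolds with $b_1>0$.
\end{abstract}

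\subjclass[2020]{Primary: 32G05, 22E25. Secondary: 32M05, 32J18, 17B56}

\maketitle

\section{Introduction}\label{sec:intro}

A compact complex manifold $X$ is \emph{rigid} if all its sufficiently small deformations are biholomorphic to $X$. The small deformations are parametrized by the Kuranishi space $\Kur(X)$, whose dimension we call the \emph{number of moduli} of $X$. If $\Theta$ denotes the holomorphic tangent bundle, Kuranishi's theorem \cite{Kur62} gives
\begin{equation}\label{eq:kuranishi}
h^1(X,\Theta)-h^2(X,\Theta)\ \le\ \dim\Kur(X)\ \le\ h^1(X,\Theta).
\end{equation}
The lower bound is often empty, as it already is for tori of dimension at least three. Morrow and Kodaira \cite{MK71} asked whether a manifold with $H^1(X,\Theta)\neq0$ can be rigid. Bauer--Pignatelli \cite{BP21} showed that this happens among surfaces of general type.

Let $M=\Gamma\backslash G$ be a \emph{complex nilmanifold}: $G$ is a simply connected nilpotent Lie group with a left-invariant complex structure, and $\Gamma$ is a lattice. By work of Rollenske \cite{Rol09} and Hasegawa--Sillari--Tomassini \cite{HST26}, the deformation theory of $M$ is governed by the Lie algebra $\g$ of $G$. It follows from a theorem of Dixmier \cite{Dix55} that $H^1(M,\Theta)$ never vanishes. However, although the canonical bundle is trivial, $\Kur(M)$ can be singular and non-reduced \cite{Rol11}. The problem of Morrow and Kodaira therefore takes the following form in this class.

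\begin{question*}
Does there exist a rigid complex nilmanifold?
\end{question*}

To our knowledge, the answer was known only for special families. These include complex parallelizable nilmanifolds \cite{Rol11,Win98}, almost abelian nilmanifolds and certain torus bundles \cite{Weh26a}, and nilmanifolds of complex dimension at most three \cite{Sal01,Weh26b}. These results rely on a complex group structure, on a holomorphic fibration, or on a classification, none of which is available in general.

We show that the answer is negative in every dimension, for a reason that applies well beyond nilmanifolds. We say that $H^1(X,\Q)$ is \emph{pulled back from an abelian variety} if there is a holomorphic map $f\colon X\to A$ to an abelian variety, possibly a point, such that $f^*\colon H^1(A,\Q)\to H^1(X,\Q)$ is surjective.

\begin{theorem}\label{thm:main}
Let $X$ be a compact connected complex manifold that satisfies one of the following conditions:
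\begin{enumerate}[label=\textup{(\roman*)}]
\item $H^1(X,\Q)$ is not pulled back from an abelian variety;
\item $X$ is a nilmanifold or a solvmanifold with a left-invariant complex structure;
\item $\Aut(X)$ has an open orbit and $b_1(X)>0$.
\end{enumerate}
Then $\Kur(X)$ contains a smooth germ of dimension $\dim\Aut(X)$. In particular, no complex nilmanifold of positive dimension is rigid.
\end{theorem}

Condition (i) holds whenever $b_1(X)$ is odd, and for all strictly locally conformally K\"ahler manifolds (Corollary~\ref{cor:nonkahler}). The bound is attained in every dimension $n\ge2$, since the Hopf manifold $(\C^n\setminus\{0\})/\langle z\mapsto2z\rangle$ has $h^0(\Theta)=h^1(\Theta)=n^2$ \cite{Hae85}. It fails for projective manifolds with $b_1>0$ (Remark~\ref{rem:projective}). We deduce it from an inequality valid on every compact complex manifold. A class $c\in H^1(X,\C)$ defines a flat holomorphic line bundle $L_c$.

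\begin{theorem}\label{thm:general}
Let $X$ be a compact connected complex manifold and let $c\in H^1(X,\C)$. Then $\Kur(X)$ contains a smooth germ of dimension at least
\[
h^0(X,\Theta)-h^0(X,\Theta\otimes L_c).
\]
\end{theorem}

The proof takes place on an infinite cyclic cover $\widehat X\to X$ with deck transformation $\gamma$. A classical way to deform $X$ is to compose $\gamma$ with the flow of a holomorphic vector field on $X$. It appears in the work of Ghys \cite{Ghy95} and Winkelmann \cite{Win98} on parallelizable manifolds. On a nilmanifold, however, all these deformations can be trivial to first order (Remark~\ref{rem:trivial}). We use instead holomorphic vector fields on $\widehat X$ that are \emph{polynomial}, in the sense that they are killed by a power of $\gamma^*-1$. The argument has three parts.

First, we count polynomial vector fields by comparing them with sections of $\Theta\otimes L_c$. The count bounds from below the dimension of the group cohomology $H^1(\Z,H^0(\widehat X,\Theta))$ (Theorem~\ref{thm:count}). Second, this group embeds in $H^1(X,\Theta)$, and an explicit formula integrates each of its subspaces to a family over a smooth base (Theorem~\ref{thm:integrate}). Third, we determine exactly when the sections of every vector bundle on $X$ disappear after a general flat twist (Theorem~\ref{thm:vanishing}). This is the source of condition (i).

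Several ingredients have close precedents. Cohomology of the deck group with values in vector fields is the standard tool for Hopf manifolds \cite{Hae85}, and a polynomial submodule computes the Dolbeault cohomology of nilmanifolds in \cite{HST26}. The description of polynomial solutions by jets of twisted solutions is part of Floquet theory \cite{KP07} and is close to the derivative complex of Green--Lazarsfeld \cite{GL87}. Our deformations reglue $X$ along a real hypersurface, as in the bending of geometric structures \cite{JM87}.

For nilmanifolds, we complement Theorem~\ref{thm:main} with a global statement and with examples showing that the number of moduli need not grow with the dimension. Let $\cC(\g)$ be the space of complex structures on $\g$.

\begin{theorem}[see Theorems~\ref{thm:components} and~\ref{thm:witt}]\label{thm:intro:nil}
Let $\Gamma\backslash G$ be a nilmanifold of real dimension $2n>0$. Every irreducible component of $\cC(\g)$ has dimension at least $n$, and every non-empty open subset of $\cC(\g)$ gives uncountably many biholomorphism types. On the other hand, for every $n\ge5$ there is a complex nilmanifold of dimension $n$ whose Kuranishi space is smooth of dimension four.
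\end{theorem}

We do not know whether a complex nilmanifold other than an elliptic curve can have exactly one modulus.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $X$ is a compact connected complex manifold of dimension $n\ge1$. The group $\Aut(X)$ is a complex Lie group of dimension $h^0(X,\Theta)$.

\subsection{Deformations.}\label{sec:def}
Let $\mathcal X\to B$ be a deformation of $X$ over a ball $B\subset\C^m$ whose Kodaira--Spencer map $T_0B\to H^1(X,\Theta)$ is injective. Near $0$ it is induced by a map $B\to\Kur(X)$, and the differential of this map is the Kodaira--Spencer map. Hence $\Kur(X)$ contains a smooth germ of dimension $m$.

If $m>0$, then $X$ is not rigid. Otherwise the family would be trivial near $0$ by the theorem of Fischer--Grauert \cite{FG65}, and its Kodaira--Spencer map would vanish.

\subsection{Flat line bundles.}\label{sec:flat}
Choose closed $1$-forms $\eta_c$ representing the classes $c\in H^1(X,\C)$, depending linearly on $c$ and real when $c$ is real. Let $L_c$ be the trivial smooth line bundle with the holomorphic structure $\dbar+\eta_c^{0,1}$. It carries the flat connection $d+\eta_c$, whose holonomy is the character $e^{-c}$ of $H_1(X,\Z)$. We have $L_c\otimes L_{c'}=L_{c+c'}$. For a holomorphic vector bundle $E$, put
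\[
\hgen(E)\coloneqq\min_{c\in H^1(X,\C)}h^0(X,E\otimes L_c).
\]
By Grauert's semicontinuity theorem \cite{Gra60}, the sets $\{c:h^0(X,E\otimes L_c)\ge k\}$ are closed analytic subsets of $H^1(X,\C)$. Thus the minimum is attained outside a proper analytic subset.

\begin{lemma}\label{lemma:unitary}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $c\in iH^1(X,\R)$ and $H^0(X,L_c)\ne0$, then the character $e^{-c}$ is trivial.
\item If $b_1(X)>0$ and $E$ is an iterated extension of bundles $L_{c_1},\dots,L_{c_r}$, then $\hgen(E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the connection is unitary. In parallel unitary frames, a holomorphic section is given by holomorphic functions whose modulus is globally defined. By the maximum principle they are locally constant. The section is therefore parallel, and the holonomy is trivial.

If $b_1(X)>0$, then (a) shows that $Z=\{c:H^0(X,L_c)\neq0\}$ is a proper analytic subset. For $c$ outside the translates $Z-c_j$ we get $H^0(X,E\otimes L_c)=0$, which proves (b).
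\end{proof}

\subsection{Nilmanifolds and solvmanifolds.}\label{sec:nil}
A \emph{complex solvmanifold} is a compact quotient $\Gamma\backslash G$ of a simply connected solvable Lie group by a lattice, with a complex structure induced by a left-invariant one on $G$. Such a structure is the same as a complex subalgebra $\g^{0,1}\subset\g_\C$ complementary to its conjugate $\g^{1,0}$. Thus $\cC(\g)$ is an open subset, in the Euclidean topology, of the projective variety of $n$-dimensional subalgebras of $\g_\C$. Invariant vector fields trivialize $\Theta$ smoothly, and its holomorphic structure is
\begin{equation}\label{eq:dbar}
\dbar_{\bar W}Y=[\bar W,Y]^{1,0},\qquad \bar W\in\g^{0,1},\quad Y\in\g^{1,0}.
\end{equation}
This is the action of $\g^{0,1}$ on $\g_\C/\g^{0,1}\cong\g^{1,0}$. We need the following result for the examples.

\begin{fact}[{\cite[Lemma~7.1]{HST26}}]\label{fact:HST}
For every complex nilmanifold $M$ and every $q$, the inclusion of invariant forms induces an isomorphism $H^q(\g^{0,1},\g_\C/\g^{0,1})\cong H^q(M,\Theta)$.
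\end{fact}

\section{Polynomial sections on an infinite cyclic cover}\label{sec:poly}

Let $a\in H^1(X,\Z)$ be a primitive class and let $\pi\colon\widehat X\to X$ be the associated infinite cyclic cover. Choose a real function $u$ on $\widehat X$ with $du=\pi^*\eta_a$, and let $\gamma$ be the generator of the deck group with
\[
u\circ\gamma=u+1.
\]
The function $u$ is proper because $X$ is compact. For a holomorphic vector bundle $E$ on $X$, set
\[
\cH\coloneqq H^0(\widehat X,\pi^*E),\qquad D\coloneqq\gamma^*-1 .
\]
Then $H^0(\Z,\cH)=\ker D=H^0(X,E)$ and $H^1(\Z,\cH)=\cH/D\cH$. In this section we prove the following estimate.

\begin{theorem}\label{thm:count}
If $b_1(X)>0$, the class $a$ can be chosen so that
\[
\dim\cH/D\cH\ \ge\ h^0(X,E)-\hgen(E).
\]
\end{theorem}

\subsection{The module of polynomial sections.}
For $k\ge1$ let $\cP_k\coloneqq\ker(D^k\colon\cH\to\cH)$, and put $\lambda\coloneqq\eta_a^{0,1}$. For $\tau\in\C$, the kernel of $\dbar+\tau\lambda$ on sections of $E$ is $H^0(X,E\otimes L_{\tau a})$. Solving the same equation modulo $\tau^k$ gives $\cP_k$.

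\begin{lemma}\label{lemma:jets}
The space $\cP_k$ is isomorphic to the space of polynomials $v(\tau)=\sum_{j=0}^{k-1}v_j\tau^j$, with coefficients $v_j\in C^\infty(X,E)$, such that
\begin{equation}\label{eq:jets}
(\dbar+\tau\lambda)\,v(\tau)\equiv0\pmod{\tau^k}.
\end{equation}
\end{lemma}

\begin{proof}
We identify sections on $X$ with invariant sections on $\widehat X$. A smooth section $v$ of $\pi^*E$ satisfies $D^kv=0$ if and only if
\[
v=\sum_{j=0}^{k-1}\frac{u^{k-1-j}}{(k-1-j)!}\,v_j,\qquad v_j\in C^\infty(X,E).
\]
Indeed, $D$ lowers the degree in $u$. Conversely, if $D^kv=0$, then $v_0\coloneqq D^{k-1}v$ is invariant and $v-u^{k-1}v_0/(k-1)!$ is killed by $D^{k-1}$, so we conclude by induction. A polynomial in $u$ with invariant coefficients vanishes only if all its coefficients do, because $u$ takes infinitely many values on each orbit. Hence the $v_j$ are unique. With $v_{-1}=0$, we have
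\[
\dbar v=\sum_{j=0}^{k-1}\frac{u^{k-1-j}}{(k-1-j)!}\,\big(\dbar v_j+\lambda\otimes v_{j-1}\big).
\]
For the same reason, $\dbar v=0$ is equivalent to \eqref{eq:jets}.
\end{proof}

\begin{lemma}\label{lemma:growth}
Suppose that $h^0(X,E\otimes L_{\tau a})=g$ for all small $\tau\ne0$. Then there is a constant $C$ such that $\dim\cP_k\le gk+C$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Fix Hermitian metrics. Let $W$ be the Sobolev space of sections of $E$ with one derivative in $L^2$, and let $W'$ be the space of $E$-valued $(0,1)$-forms of class $L^2$. Put $K=H^0(X,E)$ and $h=\dim K$. Hodge theory gives a projection $\Pi\colon W\to K$ and a bounded operator $Q\colon W'\to W$ with $Q\dbar=1-\Pi$. On a small disc around $0$, the operators
\[
R(\tau)\coloneqq(1+\tau Q\lambda)^{-1}\colon W\to W,\qquad
A(\tau)\coloneqq(\dbar+\tau\lambda)R(\tau)|_K\colon K\to W'
\]
depend holomorphically on $\tau$.

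If $(\dbar+\tau\lambda)v=0$, applying $Q$ gives $(1+\tau Q\lambda)v=\Pi v\in K$. Therefore $R(\tau)$ maps $\ker A(\tau)$ isomorphically onto $\ker(\dbar+\tau\lambda)$. In particular, $A(\tau_0)$ has rank $h-g$ for some $\tau_0$ in the disc. The same computation modulo $\tau^k$, together with Lemma~\ref{lemma:jets}, embeds $\cP_k$ in the kernel of $A(\tau)$ on $K\otimes\C[\tau]/(\tau^k)$.

Choose a continuous linear map $\ell\colon W'\to\C^{h-g}$ such that $\ell A(\tau_0)$ is surjective. Then $\ell A(\tau)$ is a holomorphic $(h-g)\times h$ matrix with a maximal minor that is not identically zero. Over the ring $\C\{\tau\}$, its Smith normal form has $g$ zero columns and diagonal entries $\tau^{m_1},\dots,\tau^{m_{h-g}}$. Its kernel modulo $\tau^k$ has dimension $gk+\sum_i\min(m_i,k)$, and it contains the kernel of $A(\tau)$ modulo $\tau^k$. The lemma follows with $C=\sum_im_i$.
\end{proof}

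\subsection{Proof of Theorem~\ref{thm:count}.}
\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $g=\hgen(E)$, and let $Z\subsetneq H^1(X,\C)$ be the analytic set where $h^0(X,E\otimes L_c)>g$. It cannot contain $H^1(X,\R)$. Being closed, it does not contain $H^1(X,\Q)$ either. Hence there is a primitive integral class $a$ with $\C a\not\subset Z$. Then $Z\cap\C a$ is discrete, and Lemma~\ref{lemma:growth} applies.

The numbers $p_k=\dim\cP_k$ are integers with $p_k\le gk+C$. Thus $p_{k+1}-p_k\le g$ for some $k\ge1$. The map $D\colon\cP_{k+1}\to\cP_k$ has kernel $H^0(X,E)$, so
\[
\dim\cP_k/D\cP_{k+1}=h^0(X,E)-(p_{k+1}-p_k)\ \ge\ h^0(X,E)-g .
\]
If $w\in\cH$ and $Dw\in\cP_k$, then $w\in\cP_{k+1}$. Hence $\cP_k/D\cP_{k+1}$ embeds in $\cH/D\cH$.
\end{proof}

\section{From group cohomology to deformations}\label{sec:integrate}

We keep the notation of Section~\ref{sec:poly}, with $a$ an arbitrary primitive class. We show that for $E=\Theta$ the classes in $H^1(\Z,\cH)$ are non-trivial and unobstructed.

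\begin{theorem}\label{thm:integrate}
Let $E=\Theta$, and let $v_1,\dots,v_m\in\cH$ be linearly independent modulo $D\cH$. Then $X$ has a deformation over a ball in $\C^m$ with injective Kodaira--Spencer map at the origin.
\end{theorem}

\subsection{The Cartan--Leray map.}
The open set $U=u^{-1}\big((0,1)\big)$ is disjoint from its translates, so $\pi$ identifies it with an open subset of $X$. Choose a smooth function $\beta\colon\R\to\R$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$, and put $\rho=\beta\circ u$. The form $d\rho$ has compact support in $U$. Extending it by zero gives a closed real $1$-form $\sigma$ on $X$.

For any $E$ and any $v\in\cH$, the form $\sigma^{0,1}\otimes v|_U$ extends by zero to a $\dbar$-closed form on $X$, which we denote by $\sigma^{0,1}\otimes v$. Up to sign, its class is the image of $v$ under the Cartan--Leray edge map $H^1(\Z,\cH)\to H^1(X,E)$. We check the injectivity of this map directly.

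\begin{lemma}\label{lemma:inject}
If $\sigma^{0,1}\otimes v$ is $\dbar$-exact on $X$, then $v\in D\cH$.
\end{lemma}

\begin{proof}
Since $\rho\circ\gamma^j=\beta(u+j)$, the sum
\[
S\coloneqq\sum_{j\le0}(\gamma^j)^*(\rho v)+\sum_{j\ge1}(\gamma^j)^*\big((\rho-1)v\big)
\]
is locally finite on $\widehat X$. It satisfies
\[
\dbar S=\sum_{j\in\Z}(\gamma^j)^*(\dbar\rho\otimes v)=\pi^*(\sigma^{0,1}\otimes v),
\qquad
DS=\gamma^*(\rho v)-\gamma^*\big((\rho-1)v\big)=\gamma^*v .
\]
If $\sigma^{0,1}\otimes v=\dbar w$ on $X$, then $S-\pi^*w$ is holomorphic and $D(S-\pi^*w)=\gamma^*v$. Applying $(\gamma^*)^{-1}$, which commutes with $D$, gives $v\in D\cH$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:integrate}.}
\begin{proof}[Proof of Theorem~\ref{thm:integrate}]
For $t\in\C^m$, let $v_t=\sum_lt_lv_l$, regarded as a holomorphic vector field on $U\subset X$. On $X\times\C^m$, consider the bundle of complex covectors spanned by
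\begin{equation}\label{eq:forms}
dt_1,\dots,dt_m\qquad\text{and}\qquad \omega+\omega(v_t)\,\sigma,\quad \omega\in\Lambda^{1,0}T^*X .
\end{equation}
The term $\omega(v_t)\sigma$ is understood to be zero outside $U$. At $t=0$, the covectors \eqref{eq:forms} span the $(1,0)$-covectors of the product structure. Since $X$ is compact, they define an almost complex structure on $X\times B$ for a small ball $B\subset\C^m$.

This structure is integrable. Away from the support of $\sigma$ it is the product structure. In holomorphic coordinates $z^1,\dots,z^n$ on an open subset of $U$, write $v_t=\sum_iv_t^i\,\partial/\partial z^i$ and $\theta^i=dz^i+v_t^i\sigma$. The functions $v_t^i$ are holomorphic in $(z,t)$, the form $\sigma$ is closed, and $dz^j\wedge\sigma=\theta^j\wedge\sigma$. Hence
\[
d\theta^i=\sum_j\frac{\partial v_t^i}{\partial z^j}\,\theta^j\wedge\sigma+\sum_l\frac{\partial v_t^i}{\partial t_l}\,dt_l\wedge\sigma ,
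\]
which lies in the ideal generated by the forms \eqref{eq:forms}. By the Newlander--Nirenberg theorem, $X\times B$ is a complex manifold. The projection to $B$ is a proper holomorphic submersion with central fiber $X$.

The $(0,1)$-vectors of the fiber over $t$ are
\[
\bar W-\frac{\sigma(\bar W)}{1+\sigma(v_t)}\,v_t,\qquad \bar W\in T^{0,1}X,
\]
as one checks by evaluating \eqref{eq:forms} on them. Differentiating at $t=0$, we see that the Kodaira--Spencer map sends $t$, up to sign, to the class of $\sigma^{0,1}\otimes v_t$. It is injective by Lemma~\ref{lemma:inject}.
\end{proof}

\begin{remark}\label{rem:trivial}
Vector fields that descend to $X$ do not suffice. Consider the nilpotent Lie algebra with non-zero brackets
\[
[e_1,e_2]=e_3,\quad [e_1,e_3]=e_4,\quad [e_2,e_3]=e_5,\quad [e_1,e_4]=[e_2,e_5]=e_6 .
\]
It has a complex structure \cite{Sal01} for which $\g^{1,0}$ is spanned by $Z_1=e_1+ie_2$, $Z_2=e_4+ie_5$ and $Z_3=e_3-ie_6$. Let $\zeta^1,\zeta^2,\zeta^3$ be the dual coframe and let $M$ be a compact quotient. By \eqref{eq:dbar} and Fact~\ref{fact:HST}, we have $H^0(M,\Theta)=\C Z_3$, while $H^1(M,\C)$ is spanned by $\zeta^1$ and $\bar\zeta^1$. Since $\dbar Z_2=i\,\bar\zeta^1\otimes Z_3$, the product $H^1(M,\C)\otimes H^0(M,\Theta)\to H^1(M,\Theta)$ is zero.
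\end{remark}

\section{Generic vanishing}\label{sec:vanishing}

We now show that $\hgen(\Theta)=0$ under each hypothesis of Theorem~\ref{thm:main}. Condition (i) characterizes the manifolds on which this vanishing holds for all bundles.

\begin{theorem}\label{thm:vanishing}
There is a holomorphic vector bundle $E$ on $X$ with $\hgen(E)>0$ if and only if $H^1(X,\Q)$ is pulled back from an abelian variety.
\end{theorem}

\subsection{Two lemmas.}

\begin{lemma}\label{lemma:line}
If $\hgen(E)>0$ for some vector bundle $E$, then $\hgen(N)>0$ for some line bundle $N$.
\end{lemma}

\begin{proof}
Choose classes $c_1,\dots,c_r$ and sections $s_j\in H^0(X,E\otimes L_{c_j})$ such that $s=s_1\wedge\dots\wedge s_r$ is not identically zero, with $r$ maximal. Let $\Delta$ be the largest effective divisor along which $s$ vanishes, and put $N=\cO(\Delta)$.

Given $c\in H^1(X,\C)$, take a non-zero $s'\in H^0(X,E\otimes L_c)$. By maximality $s\wedge s'=0$, so $s'=\sum_jf_js_j$ with $f_j$ a meromorphic section of $L_{c-c_j}$. The section
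\[
f_js=s_1\wedge\dots\wedge s_{j-1}\wedge s'\wedge s_{j+1}\wedge\dots\wedge s_r
\]
is holomorphic. Hence $f_j\in H^0(X,N\otimes L_{c-c_j})$, and some $f_j$ is non-zero. It follows that $H^1(X,\C)$ is covered by $r$ translates of the analytic set $\{c:H^0(X,N\otimes L_c)\ne0\}$. This set is therefore the whole space.
\end{proof}

The second lemma is standard. We include the proof because the total space need not be K\"ahler.

\begin{lemma}\label{lemma:descent}
Let $f\colon X'\to Y$ be a surjective holomorphic map with connected fibers from a compact connected complex manifold to a projective manifold, and let $F$ be a general fiber. Every class $b\in H^1(X',\Q)$ that vanishes on $F$ lies in $f^*H^1(Y,\Q)$.
\end{lemma}

\begin{proof}
Choose a divisor $\Sigma\subset Y$ such that $f$ is a smooth fiber bundle over $Y^\circ=Y\setminus\Sigma$, and let $X^\circ=f^{-1}(Y^\circ)$. The sequence $\pi_1(F)\to\pi_1(X^\circ)\to\pi_1(Y^\circ)\to1$ is exact, so $b|_{X^\circ}$ comes from a homomorphism $b_0\colon\pi_1(Y^\circ)\to\Q$.

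The kernel of the surjection $\pi_1(Y^\circ)\to\pi_1(Y)$ is normally generated by meridians around smooth points $y$ of $\Sigma$. Given such a point, take a small holomorphic disc in $X'$, centered at a point of $f^{-1}(y)$, that meets $f^{-1}(\Sigma)$ only at its center. Its boundary is contractible in $X'$ and maps to a positive multiple of the meridian. Hence $b_0$ vanishes on the meridians and defines a class in $H^1(Y,\Q)$. Since $\pi_1(X^\circ)\to\pi_1(X')$ is surjective, $f^*b_0=b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}.}
\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Suppose that $H^1(X,\Q)$ is pulled back by $f\colon X\to A$, and let $H$ be ample on $A$. Every $L_c$ is the pullback of a topologically trivial line bundle $L$ on $A$, and $H^3\otimes L$ is globally generated by Lefschetz's theorem. Hence $\hgen(f^*H^3)>0$.

For the converse, Lemma~\ref{lemma:line} gives a line bundle $N$ and, for every $c$, a non-zero section $s_c\in H^0(X,N\otimes L_c)$. The products $s_cs_{-c}$ all belong to the single space $H^0(X,N^2)$. Resolve the base ideal of $|N^2|$, take the Stein factorization of the resulting map to projective space, and resolve singularities. We obtain a modification $\mu\colon X'\to X$ with $X'$ smooth, a surjective map $f\colon X'\to Y$ with connected fibers onto a projective manifold, and an effective divisor $\Delta_0$ on $X'$ with the following property. For each non-zero $s\in H^0(X,N^2)$, the divisor of $\mu^*s$ is the sum of $\Delta_0$ and of the pullback of an effective divisor on $Y$. The manifold $Y$ may be a point. Since $\mu$ induces an isomorphism of fundamental groups, we identify the first cohomology groups of $X$ and $X'$.

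Call a prime divisor of $X'$ \emph{horizontal} if it maps onto $Y$. Applying the property above to $s_cs_{-c}$ shows that the horizontal part of the divisor of $\mu^*s_c$ lies between $0$ and $\Delta_0$. It therefore takes only finitely many values as $c$ varies.

Let $c,c'\in iH^1(X,\R)$ give the same horizontal part. Then $\mu^*(s_c/s_{c'})$ has neither zeros nor poles on a general fiber $F$ of $f$. By Lemma~\ref{lemma:unitary}(a), applied on $F$, the characters $e^{-c}$ and $e^{-c'}$ agree on the image of $H_1(F,\Z)$. This image does not depend on the general fiber. Thus the continuous homomorphism
\[
iH^1(X,\R)\longrightarrow\Hom\big(H_1(F,\Z),S^1\big),\qquad c\longmapsto e^{-c}|_F,
\]
has finite image. Its domain is connected, so it is trivial. Hence the restriction $H^1(X',\R)\to H^1(F,\R)$ is zero.

By Lemma~\ref{lemma:descent}, $H^1(X',\Q)$ is pulled back from $Y$, and hence from the abelian variety $\Alb(Y)$. A meromorphic map from a complex manifold to a compact torus is holomorphic. Therefore $X'\to\Alb(Y)$ factors through $X$, which completes the proof.
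\end{proof}

\subsection{Solvmanifolds and almost homogeneous manifolds.}

\begin{proposition}\label{prop:solv}
If $X$ is a complex solvmanifold, then $\hgen(\Theta)=0$.
\end{proposition}

\begin{proof}
Linear forms on $\g_\C$ that vanish on $[\g,\g]$ define closed invariant $1$-forms. Since $\g$ is solvable, there is a non-zero real one. It has no zeros, so it is not exact, and $b_1(X)>0$.

By Lie's theorem, $\g_\C$ has a complete flag of ideals. It acts on the successive quotients by linear forms $\mu_j$ that vanish on $[\g,\g]$. The image of the flag in $\g_\C/\g^{0,1}$ is a $\g^{0,1}$-stable filtration, and $\g^{0,1}$ acts on each non-zero quotient through the restriction of some $\mu_j$. By \eqref{eq:dbar}, $\Theta$ is an iterated extension of trivial smooth line bundles with holomorphic structures $\dbar+\mu_j^{0,1}$. These are isomorphic to the bundles $L_{[\mu_j]}$, and Lemma~\ref{lemma:unitary}(b) applies.
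\end{proof}

\begin{proposition}\label{prop:homog}
If $\Aut(X)$ has an open orbit and $b_1(X)>0$, then $\hgen(\Theta)=0$.
\end{proposition}

\begin{proof}
Let $\alpha\colon X\to T$ be the Albanese map \cite{Bla56}, that is, the universal holomorphic map to a compact complex torus. If $T$ is a point, then $H^1(X,\Q)\neq0$ is not pulled back from an abelian variety, and Theorem~\ref{thm:vanishing} applies.

Assume $\dim T>0$. The identity component of $\Aut(X)$ has a dense open orbit, and we normalize $\alpha$ to send one of its points to $0$. By the universal property, this group acts on $T$ through a connected complex Lie subgroup $S$ of translations. The analytic set $\alpha(X)$ is the closure of $S$. It is thus a subtorus, and so it equals $T$. The rank of $\alpha$ on the open orbit is $\dim S$, which gives $S=T$.

Consequently, the coherent sheaf $\alpha_*\Theta$ is isomorphic to all its translates, and in particular it is locally free. By the theorem of Matsushima and Morimoto \cite{Mat59,Mor59}, a translation-invariant vector bundle on a complex torus is an iterated extension of flat line bundles. Lemma~\ref{lemma:unitary}(b) gives $c\in H^1(T,\C)$ with
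\[
H^0(X,\Theta\otimes L_{\alpha^*c})=H^0(T,\alpha_*\Theta\otimes L_c)=0.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $b_1(X)=0$, then $L_c$ is trivial and there is nothing to prove. Otherwise, put $m=h^0(X,\Theta)-\hgen(\Theta)$. Theorem~\ref{thm:count} provides an infinite cyclic cover and $m$ holomorphic vector fields on it that are independent modulo $D\cH$. By Theorem~\ref{thm:integrate} and Section~\ref{sec:def}, $\Kur(X)$ contains a smooth germ of dimension $m$, and $X$ is not rigid if $m>0$. It remains to note that $\hgen(\Theta)\le h^0(X,\Theta\otimes L_c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the three cases we have $\hgen(\Theta)=0$, by Theorem~\ref{thm:vanishing}, Proposition~\ref{prop:solv} and Proposition~\ref{prop:homog}, respectively. Hence $m=\dim\Aut(X)$ in the preceding proof.

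If $X$ is a complex nilmanifold, then $\g^{0,1}$ acts on $\g_\C/\g^{0,1}$ by nilpotent operators. By Engel's theorem it annihilates a non-zero vector, which is a holomorphic vector field by \eqref{eq:dbar}. Thus $m\ge1$, and $X$ is not rigid.
\end{proof}

\section{Consequences and applications}\label{sec:consequences}

\subsection{Non-K\"ahler manifolds.}
A manifold of dimension $n\ge2$ is \emph{strictly locally conformally K\"ahler} if it has a Hermitian form $\omega$ with $d\omega=\theta\wedge\omega$, where $\theta$ is closed and not exact.

\begin{corollary}\label{cor:nonkahler}
Suppose that $b_1(X)$ is odd, or that $X$ is strictly locally conformally K\"ahler, or that $X$ has algebraic dimension zero and $b_1(X)>0$. Then
\[
\dim\Kur(X)\ge\dim\Aut(X),
\]
and $X$ can be rigid only if $\Aut(X)$ is discrete. Moreover, $h^1(X,E)\ge h^0(X,E)$ for every holomorphic vector bundle $E$. In particular, $h^{p,1}(X)\ge h^{p,0}(X)$ for all $p$.
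\end{corollary}

\begin{proof}
We check condition (i) of Theorem~\ref{thm:main}. Assume that $H^1(X,\Q)$ is pulled back by a map $f\colon X\to A$. Then every real class is represented by $\eta+\bar\eta$ with $\eta\in f^*H^0(A,\Omega^1)$. The form $\eta$ is unique, because pluriharmonic functions on $X$ are constant. Hence $b_1(X)$ is even.

In the second case we follow Vaisman \cite{Vai80}. After a conformal change we may assume that $\theta=\eta+\bar\eta$. Then
\[
\partial\dbar\,\omega^{n-1}=(n-1)^2\,\eta\wedge\bar\eta\wedge\omega^{n-1},
\]
and Stokes' theorem gives $\eta=0$, a contradiction. In the third case $f$ is constant, which contradicts $b_1(X)>0$.

The first assertions now follow from Section~\ref{sec:proof}. For the last ones, Theorem~\ref{thm:vanishing} gives $\hgen(E)=0$, and we apply Theorem~\ref{thm:count} and Lemma~\ref{lemma:inject}.
\end{proof}

\begin{remark}\label{rem:projective}
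The condition $b_1(X)>0$ alone is not enough. Let $H$ be an ample line bundle on an abelian surface $A$, and let $X=\mathbb P(\cO\oplus H)$. The relative tangent bundle has direct image $H\oplus\cO\oplus H^{-1}$ and no higher direct images. The sequence $0\to\Theta_{X/A}\to\Theta\to\cO_X^2\to0$ then gives $h^1(X,\Theta)\le6$, whereas $h^0(X,\Theta)\ge h^0(A,H)$ is arbitrarily large.
\end{remark}

\subsection{The space of invariant complex structures.}
Salamon \cite{Sal01} gave upper bounds for the dimension of $\cC(\g)$. For nilmanifolds, moving the generator of a cyclic cover has an algebraic counterpart, which gives a lower bound on every component.

\begin{theorem}\label{thm:components}
Let $\g$ be a real nilpotent Lie algebra of dimension $2n>0$. Every irreducible component of $\cC(\g)$ has complex dimension at least $n$. If $\Gamma\subset G$ is a lattice, every non-empty open subset of $\cC(\g)$ gives uncountably many biholomorphism types of complex structures on $\Gamma\backslash G$.
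\end{theorem}

\begin{proof}
Let $\h\in\cC(\g)$ lie on only one component. Since $\h+\bar\h=\g_\C$, the subalgebra $\h$ is not contained in $[\g_\C,\g_\C]$. Choose a hyperplane $\mathfrak m\supset[\g_\C,\g_\C]$ that does not contain $\h$. Let $\h_0=\h\cap\mathfrak m$ and let $\mathfrak n$ be the normalizer of $\h_0$ in $\g_\C$. As $\mathfrak m$ is an ideal, $\h\subset\mathfrak n$. Denote by $G_\C$ the unipotent algebraic group with Lie algebra $\g_\C$, and consider
\[
Z=\big\{\Ad_g(\h_0+\C x)\ :\ g\in G_\C,\ x\in\mathfrak n\setminus\mathfrak m\big\}.
\]
This is an irreducible constructible set of $n$-dimensional subalgebras, and it contains $\h$. The equivariant map $\h'\mapsto\h'\cap\mathfrak m$ sends $Z$ onto the orbit of $\h_0$, which has dimension $2n-\dim\mathfrak n$. Its fiber over $\h_0$ is the complement of a hyperplane in $\mathbb P(\mathfrak n/\h_0)$, of dimension $\dim\mathfrak n-n$. Hence $\dim Z=n$, and $\cC(\g)$ has dimension at least $n$ at $\h$.

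By \cite[Corollary~B]{Weh26a}, two points of $\cC(\g)$ give biholomorphic structures on $\Gamma\backslash G$ exactly when they are equivalent under the actions of $G$ and of the countable group $\Aut(\Gamma)$. A proper subalgebra of a nilpotent Lie algebra is strictly contained in its normalizer, so each $G_\C$-orbit has dimension at most $n-1$. By Baire's theorem, countably many such orbits cannot cover a non-empty open subset of $\cC(\g)$.
\end{proof}

\subsection{Nilmanifolds with few moduli.}
Let $\g$ be the truncated Witt algebra with basis $e_2,\dots,e_{2n+1}$ and brackets
\[
[e_j,e_k]=(k-j)\,e_{j+k},\qquad\text{where } e_l=0\text{ for }l>2n+1 .
\]
It is nilpotent with rational structure constants, so $G$ has lattices by Malcev's theorem. The formula $\delta e_k=(k-1)e_{k+1}$ defines a nilpotent derivation. Let $\mathfrak e$ and $\mathfrak o$ be the complex spans of the $e_k$ with $k$ even and odd, respectively. Then $\mathfrak e$ is a subalgebra and $[\mathfrak e,\mathfrak o]\subset\mathfrak o$. Put
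\[
\g^{0,1}\coloneqq\exp(i\delta)\,\mathfrak e .
\]
If $x\in\mathfrak e$ has lowest term $e_k$, the coefficient of $e_{k+1}$ in $\exp(2i\delta)x$ is $2i(k-1)\neq0$. Thus $\g^{0,1}$ meets its conjugate $\exp(-i\delta)\mathfrak e$ trivially, and it defines a complex structure.

\begin{theorem}\label{thm:witt}
Let $n\ge5$ and let $M=\Gamma\backslash G$ carry this complex structure. Then $\dim\Aut(M)=1$, and $\Kur(M)$ is smooth of dimension four.
\end{theorem}

\begin{proof}
Fact~\ref{fact:HST} and the automorphism $\exp(i\delta)$ identify $H^q(M,\Theta)$ with $H^q(\mathfrak e,\mathfrak o)$. The kernel of $e_2$ on $\mathfrak o$ is the central line $\C e_{2n+1}$, so $h^0(M,\Theta)=1$.

The complex computing $H^1(\mathfrak e,\mathfrak o)$ is graded by odd integers $m$. A $1$-cochain $\phi$ of degree $m$ has the form $\phi(e_j)=c_je_{j+m}$ for even $j$, where $c_j=0$ unless $2\le j\le2n$ and $3\le j+m\le2n+1$. It is a cocycle when
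\begin{equation}\label{eq:cocycle}
(k-j)\,c_{j+k}=(m+k-j)\,c_k-(m+j-k)\,c_j
\end{equation}
for all even $j,k\in[2,2n]$ with $j+k+m\le2n+1$. As $e_2$ and $e_4$ generate $\mathfrak e$, a cocycle is determined by $c_2$ and $c_4$. Only the degrees $-1\le m\le2n-1$ can therefore occur. The coboundaries form a line for $3\le m\le2n-1$ and vanish for $m=\pm1$. A non-zero coboundary has $c_2\ne0$.

Suppose first that $m\le2n-9$ and $c_2=0$. Equation \eqref{eq:cocycle} for $(j,k)=(2,4)$, $(2,6)$, $(2,8)$ and $(4,6)$ reads
\begin{gather*}
2c_6=(m+2)c_4,\qquad 4c_8=(m+4)c_6,\qquad 6c_{10}=(m+6)c_8,\\
2c_{10}=(m+2)c_6-(m-2)c_4 .
\end{gather*}
Elimination gives $(m^3+20m-48)\,c_4=0$. The first factor is odd, so $c_4=0$. Thus in these degrees a cocycle is determined by $c_2$. It follows that the cohomology vanishes for $m=-1$ and for $3\le m\le2n-9$. For $m=1$ it is spanned by the non-zero class of $\delta|_{\mathfrak e}$.

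For $m=2n-7$, $2n-5$ and $2n-3$, the only equations \eqref{eq:cocycle} have $j+k\le8$. They determine $c_6$ and $c_8$ when these occur, and they leave $c_2$ and $c_4$ free. Each of the three degrees contributes one class, represented by the cocycle with $c_2=0$ and $c_4=1$. Call these cocycles $\phi_1,\phi_2,\phi_3$. For $m=2n-1$ we have $c_4=0$, and every cocycle is a coboundary. Hence $h^1(M,\Theta)=4$.

The $\phi_l$ take values in the span of $e_{2n-5},e_{2n-3},e_{2n-1},e_{2n+1}$, which is abelian because $4n-8>2n+1$. The graph of any linear combination of them is therefore a subalgebra. For small $(t_0,\dots,t_3)\in\C^4$, the subalgebras
\[
\exp\big((i+t_0)\delta\big)\,\Big\{x+\sum_{l=1}^3t_l\phi_l(x)\ :\ x\in\mathfrak e\Big\}
\]
form a holomorphic family of invariant complex structures. Its Kodaira--Spencer classes are, up to sign, those of $\delta|_{\mathfrak e},\phi_1,\phi_2,\phi_3$. Thus $\Kur(M)$ contains a smooth germ whose dimension is that of its Zariski tangent space, and so it is smooth of dimension four.
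\end{proof}

\begin{thebibliography}{99}

\bibitem{BP21} I.~Bauer and R.~Pignatelli, \emph{Rigid but not infinitesimally rigid compact complex manifolds}, Duke Math. J. \textbf{170} (2021), 1757--1780.

\bibitem{Bla56} A.~Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{73} (1956), 157--202.

\bibitem{Dix55} J.~Dixmier, \emph{Cohomologie des alg\`ebres de Lie nilpotentes}, Acta Sci. Math. (Szeged) \textbf{16} (1955), 246--250.

\bibitem{FG65} W.~Fischer and H.~Grauert, \emph{Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965), 89--94.

\bibitem{Ghy95} \'E.~Ghys, \emph{D\'eformations des structures complexes sur les espaces homog\`enes de $\mathrm{SL}(2,\C)$}, J. Reine Angew. Math. \textbf{468} (1995), 113--138.

\bibitem{Gra60} H.~Grauert, \emph{Ein Theorem der analytischen Garbentheorie und die Modulr\"aume komplexer Strukturen}, Publ. Math. IH\'ES \textbf{5} (1960), 5--64.

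\bibitem{GL87} M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem{Hae85} A.~Haefliger, \emph{Deformations of transversely holomorphic flows on spheres and deformations of Hopf manifolds}, Compositio Math. \textbf{55} (1985), 241--251.

\bibitem{HST26} K.~Hasegawa, L.~Sillari and A.~Tomassini, \emph{Invariant forms compute the Dolbeault cohomology of complex nilmanifolds}, arXiv:2607.26786 (2026).

\bibitem{JM87} D.~Johnson and J.~J.~Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, Discrete groups in geometry and analysis, Progr. Math. \textbf{67}, Birkh\"auser, 1987, 48--106.

\bibitem{KP07} P.~Kuchment and Y.~Pinchover, \emph{Liouville theorems and spectral edge behavior on abelian coverings of compact manifolds}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5777--5815.

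\bibitem{Kur62} M.~Kuranishi, \emph{On the locally complete families of complex analytic structures}, Ann. of Math. \textbf{75} (1962), 536--577.

\bibitem{Mat59} Y.~Matsushima, \emph{Fibr\'es holomorphes sur un tore complexe}, Nagoya Math. J. \textbf{14} (1959), 1--24.

\bibitem{Mor59} A.~Morimoto, \emph{Sur la classification des espaces fibr\'es vectoriels holomorphes sur un tore complexe admettant des connexions holomorphes}, Nagoya Math. J. \textbf{15} (1959), 83--154.

\bibitem{MK71} J.~Morrow and K.~Kodaira, \emph{Complex manifolds}, Holt, Rinehart and Winston, 1971.

\bibitem{Rol09} S.~Rollenske, \emph{Lie-algebra Dolbeault cohomology and small deformations of nilmanifolds}, J. Lond. Math. Soc. \textbf{79} (2009), 346--362.

\bibitem{Rol11} S.~Rollenske, \emph{The Kuranishi space of complex parallelisable nilmanifolds}, J. Eur. Math. Soc. \textbf{13} (2011), 513--531.

\bibitem{Sal01} S.~M.~Salamon, \emph{Complex structures on nilpotent Lie algebras}, J. Pure Appl. Algebra \textbf{157} (2001), 311--333.

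\bibitem{Vai80} I.~Vaisman, \emph{On locally and globally conformal K\"ahler manifolds}, Trans. Amer. Math. Soc. \textbf{262} (1980), 533--542.

\bibitem{Weh26a} K.~Wehler, \emph{Teichm\"uller and moduli spaces for complex nilmanifolds}, arXiv:2609.31516 (2026).

\bibitem{Weh26b} K.~Wehler, \emph{Classification of 3-dimensional complex nilmanifolds -- Teichm\"uller and moduli spaces}, arXiv:2611.11407 (2026).

\bibitem{Win98} J.~Winkelmann, \emph{Complex analytic geometry of complex parallelizable manifolds}, M\'em. Soc. Math. Fr. \textbf{72--73} (1998).

\end{thebibliography}

\end{document}
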